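# Positive Quadratic Determinantal Representations of Nonnegative Polynomials and Their Odd Powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real ternary form is nonnegative if and only if all its sufficiently high powers are determinants of everywhere positive semidefinite symmetric matrices of quadratic forms. For the Robinson polynomial the cube suffices. In any number of variables, every nonnegative form of degree $2 \bmod 4$ has an odd power of this kind. In seven or more variables this fails in every degree divisible by four. If the matrix may be inhomogeneous, no power is needed, and we determine the optimal order of its size.

## 1. Introduction

Let $F\in\mathbb R[x_0,\dots,x_n]$ be a nonzero form of degree $2d>0$. A *positive quadratic representation* of $F$ is a real symmetric matrix $M$ of quadratic forms which is positive semidefinite on $\mathbb R^{n+1}$ and satisfies $\det M=F$. Quarez asked which nonnegative polynomials arise in this way [Qua10, Qua15]. The same question occurs for acoustic tensors in elasticity [HH22].

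Brüser and Kummer [BK24] showed that smooth positive ternary quartics have such a representation. They also showed that the Robinson sextic $R$ has none, as predicted in [BŠ20]. For hyperbolic polynomials, a standard response to a missing determinantal representation is to pass to a power, and Brändén showed that this does not always help [Brä11]. In our setting even powers carry no information: some power of any form is the determinant of a linear matrix $A$ [BH89], and $A^tA$ is positive semidefinite. Only odd powers see the sign of $F$. Our first result settles the question for all ternary forms, with arbitrary zeros and singularities.

**Theorem 1.1.** *A ternary form $F$ is nonnegative if and only if $F^k$ has a positive quadratic representation for all sufficiently large $k$. If $F$ is a nonnegative sextic which is irreducible over $\mathbb C$, then $F^3$ has one.*

Thus the least odd exponent for the Robinson polynomial is exactly three. In contrast, no odd power of $R$ is a sum of squares [BKR26]. In more variables the answer depends on the degree.

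**Theorem 1.2.** *Let $F\in\mathbb R[x_0,\dots,x_n]$ be a nonnegative form of degree $2d$.*

1. *If $d$ is odd, then some odd power of $F$ has a positive quadratic representation.*
2. *Let $d$ be even and let $\mathcal V(F)$ be smooth. If $n\ge6$, or if $n\ge3$ and $d\equiv2\bmod4$, then no odd power of $F$ has one.*

Our third result drops homogeneity. Every real polynomial is the determinant of a symmetric matrix of affine-linear polynomials [HMV06]. We prove the positive counterpart.

**Theorem 1.3.** *Let $n\ge2$. Every nonnegative $f\in\mathbb R[x_1,\dots,x_n]$ of degree $2d>0$ is the determinant of a real symmetric matrix which has entries of degree at most two and is positive semidefinite on $\mathbb R^n$. Its size can be taken to be at most $C_nd^{n/2}$, and at most $4d+3$ if $n=2$. The order $d^{n/2}$ is optimal.*

The main idea is to realize a nonnegative polynomial as the norm of a vector in a Lorentzian space. The negative of the Lorentzian form is then positive semidefinite on the orthogonal complement of this vector. In Section 2 this reduces the existence of representations of odd powers to the K-theory of the complement of $\mathcal V(F)$.

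Several ingredients come from elsewhere. Lemma 2.3 is the usual linearization of realization theory. The comparison of bilinear forms with real topological K-theory goes back to Brumfiel [Bru84]. An obstruction like ours for $n\ge6$ is used for Ulrich bundles in [DRV26]. The spaces connected to $1$ and the splitting of variables in Section 5 are taken from [BDD+17], where the order $d^{n/2}$ is obtained without positivity.

Throughout, $n\ge1$, varieties are defined over $\mathbb R$, and bilinear forms are symmetric with values in $\mathcal O$. Definiteness refers to the fibres at real points. For a nonconstant form $h$ we write $U_h=\mathbb P^n\setminus\mathcal V(h)$. A bilinear form on $\mathcal O(-1)^N$ over $U_h$ is a symmetric matrix whose entries are homogeneous of degree two in $\mathbb R[x,1/h]$. We put
$$y=1-[\mathcal O(-1)],\qquad \kappa(E)=[E]-\operatorname{rk}E .$$
Then $K_0(U_h)$ is a quotient of $K_0(\mathbb P^n)=\mathbb Z[y]/(y^{n+1})$. Positive constant factors in determinants can be removed by scaling and will be ignored.

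## 2. Clearing Denominators

### 2.1. General Observations

**Lemma 2.1.** *Let $\Gamma$ be a nondegenerate bilinear form on a vector bundle $\mathcal W$ with exactly $r$ positive squares at every real point. Let $Z\subset\mathcal W$ be a subbundle of rank $r$. Then $-\Gamma|_{Z^\perp}$ and $\Gamma|_Z$ have the same number of negative squares at every real point, and*
$$\det(\Gamma|_{Z^\perp})=\det(\Gamma|_Z)/\det\Gamma .$$

*Proof.* At a real point let $Z_0=Z\cap Z^\perp$ have dimension $c$. The nondegenerate space $Z_0^\perp/Z_0$ has $r-c$ positive squares and is the orthogonal sum of $Z/Z_0$ and $Z^\perp/Z_0$. Since $\dim Z/Z_0=r-c$, the first claim follows. For the second, $\Gamma$ identifies $Z^\perp$ with $(\mathcal W/Z)^*$, equipped with $\Gamma^{-1}$. The formula is then Jacobi's identity for complementary minors. ∎

Now fix a form $h$ of degree $\delta\ge1$ and put $U=U_h$. We call a square matrix of real linear forms *admissible* if its determinant is a nonzero constant times a power of $h$. The size of such a matrix is divisible by $\delta$.

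**Lemma 2.2.** *There is an admissible matrix $A_0$ such that the entries of $hA_0^{-1}$ are polynomials and span $\mathbb R[x]_{\delta-1}$.*

*Proof.* Introduce a variable $t_\gamma$ for each monomial $x^\gamma$ of degree $\delta-1$, and put $\tilde h=h+\sum t_\gamma x^\gamma$. This form is irreducible, since it has degree one in $t$ and coprime coefficients. By [BH89] there are square polynomial matrices $A,A'$, with $A$ linear, such that $AA'=\tilde hI$. Replacing complex coefficients by real $2\times2$ blocks, we may take them real. Then $\det A=c\tilde h^s$ with $c\neq0$ and $s\ge1$. Logarithmic differentiation gives
$$s\,x^\gamma=\operatorname{tr}\bigl(A'\,\partial A/\partial t_\gamma\bigr).$$
So every $x^\gamma$ is a linear combination of entries of $A'$. Now set $t=0$. ∎

**Lemma 2.3.** *Every matrix over $\mathbb R[U]$ can be written as $LA^{-1}B$ with $L$ constant, $A$ admissible and $B$ linear.*

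*Proof.* Matrices of this shape are closed under sums, by taking $A$ block diagonal. They are closed under products because
$$L_1A_1^{-1}B_1L_2A_2^{-1}B_2=\begin{pmatrix}L_1&0\end{pmatrix}\begin{pmatrix}A_1&-B_1L_2\\0&A_2\end{pmatrix}^{-1}\begin{pmatrix}0\\B_2\end{pmatrix}.$$
So it suffices to treat generators of the algebra $\mathbb R[U]$. By Lemma 2.2 the functions $x_l\,(A_0^{-1})_{ij}$ span $h^{-1}\mathbb R[x]_\delta$. Hence they generate, and they have the required shape. ∎

**Lemma 2.4.** *Let $E$ be a vector bundle on $U$ with $\kappa(E)=-ry$, where $r\ge1$. Then $E\oplus\mathcal O^t\cong\mathcal O(-1)^N$ for some $t$ and some $N\equiv r\bmod\delta$.*

*Proof.* Since $U$ is affine, we have $E\oplus\mathcal O^t\cong\mathcal O(-1)^r\oplus\mathcal O^{t'}$ for some $t,t'$. Enlarge both so that $t'$ is a multiple of the size of $A_0$. Then copies of $A_0$ give $\mathcal O^{t'}\cong\mathcal O(-1)^{t'}$. ∎

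### 2.2. The Lorentzian Construction

**Proposition 2.5.** *Let $e$ be odd, and let $P$ be a positive semidefinite $r\times r$ matrix of forms of degree $2e$ with $\det P\ne0$. There is a vector bundle $E$ on $\mathbb P^n$ with a positive semidefinite bilinear form such that:*

1. *$E(1)$ is globally generated;*
2. *$\det E=\mathcal O(-re)$, and the bilinear form has determinant $\det P$;*
3. *$\kappa(E)=r\bigl(\kappa(\mathcal O(1))+\kappa(\mathcal O(-1))-\kappa(\mathcal O(e))\bigr)$.*

*Proof.* Let $q=\sum x_i^2$, let $g$ be the column of all $\nu$ monomials of degree $e$, and put $\mathbf g=g\otimes I_r$. The form $q^e$ is a positive combination of the squares of all these monomials. Hence for large $\lambda$ there is a constant positive definite matrix $D$ with
$$P=\lambda q^eI_r-\mathbf g^tD\mathbf g .$$
Equip $\mathcal W=\mathcal O(1)^r\oplus\mathcal O(-1)^r\oplus\mathcal O^{\nu r}$ with the nondegenerate form
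$$\Gamma(\xi,\zeta,z)=\xi^t\zeta-z^tDz .$$
It has exactly $r$ positive squares. Consider
$$\mathcal O(-e)^r\to\mathcal W,\qquad u\mapsto\bigl(\lambda q^{(e+1)/2}u,\;q^{(e-1)/2}u,\;\mathbf gu\bigr).$$
Its image $Z$ is a subbundle because $g$ vanishes nowhere, and $\Gamma|_Z=P$. Let $E=Z^\perp$ with the form $-\Gamma$. There is an exact sequence
$$0\to E\to\mathcal W\to\mathcal O(e)^r\to0 .$$
Together with Lemma 2.1 it gives semidefiniteness, (2) and (3).

The last map is surjective on global sections, so $H^1(E)=0$. For $2\le i\le n$, both $H^{i-1}(\mathcal O(e+1-i))$ and $H^i(\mathcal W(1-i))$ vanish, so $H^i(E(1-i))=0$. Thus $E$ is $1$-regular in the sense of Castelnuovo and Mumford, which implies (1). ∎

The following theorem is our main tool. It imposes no condition on the behaviour of $S$ near the real zeros of $h$.

**Theorem 2.6.** *Let $S$ be a symmetric $r\times r$ matrix whose entries are homogeneous of degree two in $\mathbb R[x,1/h]$. Assume that $\det S\ne0$ and that $S$ is positive semidefinite wherever $h\ne0$. Then $h^{2s}\det S$ has a positive quadratic representation for some $s\ge0$.*

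*Proof.* Choose an even $j$ such that $P=h^{2j}S$ is polynomial. Apply Proposition 2.5 with $e=1+j\delta$. On $U$ we have $\mathcal O(e)\cong\mathcal O(1)$, and therefore $\kappa(E)=-ry$. Lemma 2.4 gives an isomorphism
$$\varphi\colon\mathcal O(-1)^N\to E'=E\oplus\mathcal O^t$$
over $U$, with $N\equiv r\bmod\delta$. Its determinant is a homogeneous unit of $\mathbb R[x,1/h]$ whose degree $N-re$ is divisible by $\delta$. After multiplying one column of $\varphi$ by a unit of $\mathbb R[U]$, we may assume that $\det\varphi$ is an integer power of $h$.

It remains to remove the poles of $\varphi$. Since $E'(1)$ is globally generated, there is a surjection $\pi\colon\mathcal O(-1)^c\to E'$ on $\mathbb P^n$. As $U$ is affine, $\varphi=\pi\Phi$ for a matrix $\Phi$ over $\mathbb R[U]$. Write $\Phi=LA^{-1}B$ as in Lemma 2.3, with $A$ of size $l$. The morphism
$$\psi\colon\mathcal O(-1)^N\oplus\mathcal O(-1)^l\to E'\oplus\mathcal O^l,\qquad(\xi,\zeta)\mapsto(\pi L\zeta,\;A\zeta-B\xi)$$
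is defined on all of $\mathbb P^n$. Taking the Schur complement of $A$ gives $\det\psi=\pm\det A\,\det\varphi$. Hence $\det\psi$ is a nonzero constant times $h^i$ for some $i\ge0$.

Give the trivial summands of $E'\oplus\mathcal O^l$ the standard form, and pull back along $\psi$. The result is a positive semidefinite matrix of quadratic forms with determinant $h^{2i}\det P=h^{2i+2jr}\det S$. ∎

For example, take $h=q=\sum x_i^2$ and $S=(F/q^{d-1})$. It follows that for every nonnegative form $F$, some $q^kF$ has a positive quadratic representation.

### 2.3. Odd Powers

From now until the end of Section 4 we take $h=F$ and $U=U_F$.

**Corollary 2.7.** *Let $E$ be a vector bundle on $U$ with a nondegenerate positive definite bilinear form whose determinant is isometric to $(\mathcal O(-d),F)$. Suppose that $\kappa(E)=-ry$ for a positive odd multiple $r$ of $d$. Then an odd power of $F$ has a positive quadratic representation.*

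*Proof.* By Lemma 2.4 we have $E\oplus\mathcal O^t\cong\mathcal O(-1)^{kd}$ with $k$ odd. Adding the standard form on $\mathcal O^t$, we obtain a matrix $S$ as in Theorem 2.6. Its determinant is $u^2F$, where $u$ is a homogeneous unit of degree $(k-1)d$. Multiplying the first row and column by $F^{(k-1)/2}/u$, we achieve $\det S=F^k$. Now apply Theorem 2.6. ∎

*Proof of Theorem 1.2(1).* Let $u=\kappa(\mathcal O(-2))\in K_0(U)$. Since $F$ trivializes $\mathcal O(2d)$, we have $(1+u)^d=1$. Thus $du$ is a multiple of $u^2$, and so $d^nu$ is a multiple of $u^{n+1}=0$. Because $d$ is odd, $[\mathcal O(-d)]-[\mathcal O(-1)]$ is a multiple of $u$. Hence for $r=d^n$ the bundle $E=\mathcal O(-d)^{\oplus r}$ satisfies $\kappa(E)=-ry$. As $r$ is odd, Corollary 2.7 applies to $E$ with the form $F\cdot I_r$. ∎

## 3. Degrees Divisible by Four

In this section $n\ge2$, $d$ is even and $F$ is positive definite. We put $X=\mathcal V(F)$.

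### 3.1. A Topological Invariant

We write $H^i$ for étale cohomology with coefficients $\mathbb Z/2$. It agrees with the equivariant cohomology of the complex points under conjugation [Cox79]. Let $\omega\in H^1$ be the class of $-1$, let $H\in H^2$ be the hyperplane class, and let $(F)\in H^1(U)$ be the class of the double cover $t^2=F$.

The equivariant cohomology of a real plane $\mathbb{RP}^2\subset U(\mathbb R)$ is $\mathbb F_2[\alpha,\omega]/(\alpha^3)$. For $\beta\in H^2(U)$ write
$$\beta|_{\mathbb{RP}^2}=\beta_0\omega^2+\beta_1\alpha\omega+\beta_2\alpha^2,\qquad\text{and put}\qquad\Lambda(\beta)=\beta_1+\beta_2 .$$

**Lemma 3.1.** *Let $F$ be irreducible over $\mathbb R$. If the residue of $\beta$ in $\mathbb R(X)^\times/\mathbb R(X)^{\times2}$ is $\pm1$, then $\Lambda(\beta)=0$.*

*Proof.* The class $\omega\cup(F)$ has residue $-1$ and restricts to $d\,\alpha\omega=0$. So we may assume that the residue of $\beta$ is trivial. By the Gysin sequence, $\beta$ extends over the smooth locus of $X$. By purity it then extends over $\mathbb P^n$. Now $H^2(\mathbb P^n)$ is spanned by $\omega^2$ and $H$, and $H$ restricts to $\alpha(\alpha+\omega)$. So $\Lambda$ vanishes on both. ∎

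For a real vector bundle $V$ on $\mathbb{RP}^2$ define $\mu(V)\in\mathbb Z/4$ by $w(V)=(1+\alpha)^{\mu(V)}$. This is the standard isomorphism $\widetilde{KO}(\mathbb{RP}^2)\cong\mathbb Z/4$.

Let $P$ be a nondegenerate bilinear form on a vector bundle $E$ over $U$. On $\mathbb{RP}^2$ the real bundle underlying $E$ splits into a positive part $E_+$ and a negative part $E_-$. We put $\mu_\pm=\mu(E_\pm)$. The class $w_2(P)\in H^2(U)$ is the second equivariant Stiefel–Whitney class of a conjugation-invariant maximal subbundle of $E(\mathbb C)$ on which $\operatorname{Re}P$ is positive definite. Where $P$ is diagonalized as $\langle u_1,\dots,u_r\rangle$, it equals $\sum_{i<j}(u_i)\cup(u_j)$.

**Lemma 3.2.** *If $\mu_++\mu_-$ is even, then $\mu_+-\mu_-\equiv2\Lambda(w_2(P))\bmod4$.*

*Proof.* Over $\mathbb{RP}^2$ the subbundle in question is isomorphic to $E_+\oplus iE_-$. With $\rho=\operatorname{rk}E_-$, its total Stiefel–Whitney class is
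$$(1+\alpha)^{\mu_+}(1+\alpha+\omega)^{\mu_-}(1+\omega)^{\rho-\mu_-}.$$
Put $\sigma=\mu_++\mu_-$. The coefficient of $\alpha^2$ is $\binom\sigma2\equiv\sigma/2$. The coefficient of $\alpha\omega$ is $\sigma\rho-\mu_-\equiv\mu_-$. Hence $2\Lambda(w_2(P))\equiv\sigma-2\mu_-\bmod4$. ∎

### 3.2. The Obstructions

*Proof of Theorem 1.2(2).* A real zero of a nonnegative form is singular, so $F$ is positive definite. Suppose that $M$ is a positive quadratic representation of $F^k$ with $k$ odd. It has size $kd$.

First let $n\ge3$ and $d\equiv2\bmod4$. As a bilinear form on $\mathcal O(-1)^{kd}$, the matrix $M$ has $\mu_+\equiv2$ and $\mu_-=0$. Thus $\Lambda(w_2(M))=1$ by Lemma 3.2. On the other hand, $X(\mathbb C)$ is simply connected, so the residue of $w_2(M)$ lies in $H^1(X)=\{0,\omega\}$. This contradicts Lemma 3.1.

Now let $n\ge6$, and work over $\mathbb C$. The cokernel of $M\colon\mathcal O(-2)^{kd}\to\mathcal O^{kd}$ has class $kd(2y-y^2)$ in $K_0(\mathbb P^n)$. This class is an integer combination of classes $[\mathcal O_Z]$ of subvarieties $Z\subseteq X$.

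By the Lefschetz theorems, every divisor on $X$ is cut out by a hypersurface, and every subvariety of codimension two in $X$ has degree divisible by $2d$. So modulo $y^4$, each $[\mathcal O_Z]$ is a multiple of $[\mathcal O_X]$. We obtain integers $c_0,c_1,c_2$ with
$$kd(2y-y^2)\equiv\bigl(1-(1-y)^{2d}\bigr)(c_0+c_1y+c_2y^2)\mod y^4 .$$
Comparing coefficients gives $c_0=k$, $c_1=k(d-1)$ and $c_2=k(d-1)(2d-1)/6$. The last number is not an integer when $k$ is odd and $d$ is even. ∎

## 4. Ternary Forms

### 4.1. Proof of Existence

Let $n=2$. A plane curve need not be simply connected, and this allows us to avoid the first obstruction above. In the next three lemmas, $d$ is even and $F$ is positive definite and irreducible over $\mathbb R$.

**Lemma 4.1.** *There is a class $\beta\in H^2(U)$ with $\Lambda(\beta)\equiv d/2\bmod2$.*

*Proof.* By Bertini's theorem, a general symmetric $d\times d$ matrix of ternary quadratic forms defines a smooth curve. Positive definiteness is an open condition, so there is a positive definite such matrix $M_0$. By Lemma 3.2, the class $w_2(M_0)$ proves the claim for $\det M_0$.

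The positive definite forms make up an open convex cone. A singular member has two distinct conjugate singular points, so the singular members have codimension at least two. Hence the smooth members form a connected set. By the equivariant Ehresmann theorem, the complements of their complex curves are equivariantly homeomorphic. Such homeomorphisms preserve $\mathbb{RP}^2$ and $\Lambda$. This proves the claim for smooth $F$.

For arbitrary $F$ consider the function $\rho=|F|/\|x\|^{2d}$ on $\mathbb P^2(\mathbb C)$. It has finitely many critical values on $U(\mathbb C)$. So for small $\varepsilon>0$, the set $\{\rho\ge\varepsilon\}$ contains $\mathbb{RP}^2$ and is an equivariant deformation retract of $U(\mathbb C)$. This set lies in $U_{F'}(\mathbb C)$ for every smooth positive definite $F'$ close to $F$. Restrict the class found for $F'$. ∎

To realize $\beta$ by a matrix we use [Bea00, Theorem B], in the following form. Let $\mathcal L$ be a torsion-free sheaf of rank one on the integral real curve $X$. Suppose that it carries a bilinear form inducing $\mathcal L\cong\mathcal Hom(\mathcal L,\mathcal O_X)$. Then $\mathcal L$ is the cokernel of a real symmetric matrix
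$$P\colon\bigoplus\mathcal O(-d-a_i)\to\bigoplus\mathcal O(-d+a_i).$$
Here $\det P$ is a nonzero multiple of $F$, and $\sum a_i=d$. We regard $P$ as a bilinear form on $\bigoplus\mathcal O(-a_i)$. It is nondegenerate over $U$.

**Lemma 4.2.** *For every $\beta\in H^2(U)$ there is such a matrix $P$ with $\Lambda(w_2(P))=\Lambda(\beta)$.*

*Proof.* Let $K=\mathbb R(X)$, and let $f\in K^\times$ represent the residue of $\beta$. The class $\beta$ is unramified away from $X$, and the residue maps along curves and points form a complex [Kat86, §1]. Hence at each closed point $p\in X$, the sum $\operatorname{ord}_pf$ of the orders of $f$ on the branches through $p$ is even. Note that all these points have residue field $\mathbb C$.

For a nonzero coherent subsheaf $\mathcal L\subset K$, let $\mathcal L^\vee$ be the sheaf of those $u\in K$ with $fu\mathcal L\subset\mathcal O_X$. Choose $\mathcal L$ maximal subject to $\mathcal L\subset\mathcal L^\vee$. We claim that $\mathcal L=\mathcal L^\vee$.

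Put $T=(\mathcal L^\vee/\mathcal L)_p$. Since $X$ is Gorenstein, dualizing preserves relative lengths. Comparison with $\mathcal O_X^\vee=f^{-1}\mathcal O_X$ shows that the length of $T$ is congruent to $\operatorname{ord}_pf$ modulo two, and hence even. Suppose $T\ne0$. The pairing $(u,v)\mapsto fuv$ induces a symmetric pairing on $T$ with values in $K/\mathcal O_{X,p}$.

- If $\mathfrak m_pT\ne0$, then the last nonzero submodule $\mathfrak m_p^iT$ is isotropic.
- Otherwise $T$ is a complex vector space of dimension at least two. The pairing takes values in the one-dimensional socle of $K/\mathcal O_{X,p}$, so there is an isotropic line.

Either case contradicts maximality. This proves the claim, and we obtain $P$ from $\mathcal L$.

The matrix $P$ itself induces a self-duality of $\mathcal L$, given on the generators by $\operatorname{adj}P$ modulo $F$. It differs from the original one by an automorphism of $\mathcal L$, that is, by an element of $K^\times$ algebraic over $\mathbb R$. Since $\operatorname{adj}P$ is symmetric of rank one over $K$, some principal submatrix $P'$ of size one less than $P$ is invertible over $K$. After dehomogenizing, $\det P'$ is therefore equal to $\pm f$ modulo squares.

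Over the local ring of $\mathbb P^2$ at the generic point of $X$, the form $P$ is the orthogonal sum of $P'$ and $\langle\varpi\rangle$ for a uniformizer $\varpi$. So $w_2(P)$ has residue $\det P'=\pm f$. Now apply Lemma 3.1 to $\beta-w_2(P)$. ∎

**Lemma 4.3.** *There is a vector bundle $E$ on $U$ with a nondegenerate positive definite bilinear form such that $\det E\cong\mathcal O(-d)$ and $\kappa(E)=-dy$.*

*Proof.* Lemmas 4.1, 4.2 and 3.2 give a nondegenerate form $P$ on a bundle $E$ with $\det E\cong\mathcal O(-d)$ and $\mu_+-\mu_-\equiv d\bmod4$. Adding the hyperbolic form on $\mathcal O(1)\oplus\mathcal O(-1)$ raises both $\mu_\pm$ by one and preserves $\det E$. So we may assume that $\mu_-=0$ and $\mu_+=d$.

Suppose $E_-\ne0$. Then $E_-$ has a nowhere vanishing continuous section. In rank at least three this is automatic. In ranks one and two it follows from $w(E_-)=1$, since $H^2(\mathbb{RP}^2,\mathbb Z)$ injects into $H^2(\mathbb{RP}^2,\mathbb Z/2)$. By Stone–Weierstrass approximation and scaling, there is an algebraic section $v$ of $E$ with $P(v,v)<-1$ on $\mathbb{RP}^2$.

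By [Sch12], if $g$ is a positive definite form, then $gF^j$ is a sum of squares for all large $j$. It follows that
$$-1-P(v,v)=u_1^2+\dots+u_t^2,\qquad u_i\in\mathbb R[U].$$
So $(v,u_1,\dots,u_t)$ has norm $-1$ in the orthogonal sum of $E$ and the standard form on $\mathcal O^t$. Replace $E$ by the orthogonal complement of this section. This lowers the rank of $E_-$ and preserves $\det E$ and $\mu_\pm$. After finitely many steps the form is positive definite.

It remains to show that $\kappa(E)+dy=iy+jy^2$ vanishes. This class has trivial determinant, and $\operatorname{Pic}U=\mathbb Z/2d$, so $2d$ divides $i$. In $K_0(U)$ we have
$$2dy=\tbinom{2d}2y^2,\qquad2y^2=0,$$
because $\mathcal O_X$ and a closed point of $X$ restrict to zero. Hence the class is $0$ or $y^2$. Its invariant $\mu$ is $d-d=0$, whereas $\mu(y^2)=2$. So it is zero. ∎

*Proof of the first part of Theorem 1.1.* If an odd power of $F$ has a positive quadratic representation, then $F$ is nonnegative.

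Conversely, let $F$ be nonnegative. By [Dic21], $F$ is the determinant of a complex linear matrix. The associated real matrix $A$ of twice the size has determinant $F^2$, so $A^tA$ represents $F^4$. The exponents which occur are closed under addition. It therefore suffices to find one odd exponent.

If $F$ has a real zero, then $y^2$ is the class of a point of $X$ and vanishes in $K_0(U)$. Hence $\kappa(\mathcal O(-d))=-dy$, and Corollary 2.7 applies to $(\mathcal O(-d),F)$.

Otherwise $F$ is a product of positive definite forms which are irreducible over $\mathbb R$. The assertion of the theorem passes to products, so we may assume that $F$ is irreducible. For odd $d$ use Theorem 1.2(1). For even $d$ take $E$ from Lemma 4.3. Its determinant is a positive definite nondegenerate form on $\mathcal O(-d)$, hence a positive multiple of $F$. So Corollary 2.7 applies. ∎

### 4.2. Sextics: A Constructive Approach

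Now let $F$ be a nonnegative sextic which is irreducible over $\mathbb C$. The Robinson polynomial is an example, since the normalization of its curve is a conic [BK24, §2.2]. Choose a positive definite quadratic form $q$ such that $Q=\mathcal V(q)$ meets $X$ transversally in a set $Z$ of twelve complex points.

**Lemma 4.4.** *There are a real linear $8\times8$ matrix $A$ with $\det A=qF$ and a column $g$ of eight real cubics such that $Ag\equiv0\bmod q$ and the entries of $g$ span the cubics modulo $q$.*

*Proof.* The curve $X$ has arithmetic genus ten. Let $\mathcal T$ be the line bundle of five general pairs of conjugate smooth points. Such tuples are Zariski dense in $X^{10}$, so $h^1(\mathcal T)=0$ and $h^0(\mathcal T)=1$. It follows that $h^0(\mathcal T(-1))=0$, $h^1(\mathcal T(1))=0$ and $h^0(\mathcal T(1))=7$.

Glue $\mathcal T(2)$ and $\mathcal O_Q(3)$ along $Z$ to a line bundle $\mathcal N$ on $X\cup Q$. The groups $H^0(\mathcal N(-1))$ and $H^1(\mathcal N(-1))$ are the kernel and cokernel of a map
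$$H^0(\mathcal T(1))\oplus H^0(\mathcal O_Q(2))\to H^0(\mathcal O_Z(2))$$
between spaces of dimension twelve. The first summand injects, because $H^0(\mathcal T(-1))=0$. Any five points of $Z$ impose independent conditions on the second summand. By Laplace expansion, the determinant of this map is a nonzero polynomial in the twelve gluing constants. So $\mathcal N(-1)$ has no cohomology for a general real gluing.

By [Bea00, Proposition 1.11], this vanishing yields a resolution
$$0\to\mathcal O(-1)^8\xrightarrow{A^t}\mathcal O^8\to\mathcal N\to0,$$
and we may normalize so that $\det A=qF$. Let $g$ consist of cubics lifting the restrictions of the eight generators to $Q$. Then $Ag\equiv0\bmod q$. The kernel of $\mathcal N\to\mathcal O_Q(3)$ is $\mathcal T$, so $H^1(\mathcal T)=0$ gives the spanning property. ∎

*Proof of the second part of Theorem 1.1.* For small $\varepsilon>0$, the form $q^3-\varepsilon g^tg$ is a sum of squares of cubics. Reducing modulo $q$, we obtain a positive definite matrix $D_0$ with $g^tD_0g\equiv0\bmod q$. There is also a symmetric matrix $D_1$ with $g^tD_1g\equiv-F\bmod q$. For large $\lambda$, the matrix $D=\lambda D_0+D_1$ is positive definite, and $F+g^tDg=qb$ for a quartic $b$.

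Choose a column $\ell$ of linear forms with $2\ell^tDg\equiv-b\bmod q$, and replace $g$ by $g+q\ell$. Then
$$F+g^tDg=q^2a,\qquad Ag=qc,$$
where $a$ is a quadratic form and $c$ is a column of quadratic forms. Define
$$M=\begin{pmatrix}a&c^t\\c&AD^{-1}A^t\end{pmatrix}.$$
Where $F\ne0$, the lower right block is positive definite, and its Schur complement is $a-g^tDg/q^2=F/q^2>0$. By continuity $M$ is positive semidefinite everywhere. Moreover,
$$\det M=\frac{(qF)^2}{\det D}\cdot\frac F{q^2}=\frac{F^3}{\det D}.$$
This completes the proof. ∎

## 5. Inhomogeneous Representations

Existence in Theorem 1.3 already follows from Theorem 2.6 with $h=x_0$. To control the size we carry out the Lorentzian construction directly.

**Definition 5.1.** Let $V\subset\mathbb R[x_1,\dots,x_n]$ be a finite-dimensional subspace.

- $V$ is *connected* if it is spanned by a sequence $m_0=1,m_1,\dots,m_N$ with $m_i=\sum_{j<i}\ell_{ij}m_j$ and $\deg\ell_{ij}\le1$.
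- For $u,p\in V$ we write $u\prec p$ if $Cp^2-u^2$ is a sum of squares of elements of $V$ for some $C>0$.
- $V$ is *round with top $p$* if $u\prec p$ for all $u\in V$.

Omitting redundant terms, we may take the $m_i$ to be a basis. The relation $\prec$ is transitive, and $\{u:u\prec p\}$ is a subspace. By the multinomial theorem, the polynomials of degree at most $2k$ in a set $z$ of variables form a connected round space with top $(1+\|z\|^2)^k$.

**Proposition 5.2.** *Let $V$ be connected and round of dimension $N+1\ge2$, and let $f$ lie in the span $V\cdot V$ of products of two elements of $V$. Then $f=\det M$ for a symmetric $N\times N$ matrix $M$ with entries of degree at most two, such that $M(a)$ is positive semidefinite exactly when $f(a)\ge0$.*

*Proof.* Let $m=(m_0,\dots,m_N)^t$ be a basis as in Definition 5.1, and write the top as $p=c^tm$. Roundness gives $Cp^2=m^tDm$ with $D$ positive definite. Thus $K=Ccc^t-D$ satisfies $m^tKm=0$, and $K$ is negative definite on a hyperplane. If $K$ were negative semidefinite, it would annihilate every $m(a)$. These vectors span $\mathbb R^{N+1}$, so this would force $K=0$. Hence $K$ has signature $(1,N)$.

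Write $f=m^tG m$ with $G$ symmetric. For large $\lambda$, the matrix $\Gamma=\lambda K+G$ has signature $(1,N)$, and $m^t\Gamma m=f$. Let $W$ have the columns $e_i-\sum_{j<i}\ell_{ij}e_j$ for $1\le i\le N$. Then $m^tW=0$, and the last $N$ rows of $W$ form a unitriangular matrix. So the columns of $\Gamma^{-1}W$ are a basis of $m^\perp$. By Lemma 2.1 the matrix
$$M=-W^t\Gamma^{-1}W$$
has determinant $f/|\det\Gamma|$ and the stated positivity. ∎

**Lemma 5.3.** *Let $V_1,V_2$ be connected and round with tops $p_1,p_2$. Let $B_i\subset V_i$ be finite sets containing $1$ and $p_i$. Then*
$$V=\sum_{b\in B_2}bV_1+\sum_{b\in B_1}bV_2$$
*is connected and round with top $p_1p_2$.*

*Proof.* The subspace $V_1+V_2$ is connected and contains every $b$. Append to its spanning sequence the spanning sequences of the $V_i$, multiplied by the appropriate elements $b$. This shows that $V$ is connected. For $u\in V_1$ and $b\in B_2$ we have $bu\prec bp_1$ within $bV_1$, and $bp_1\prec p_1p_2$ within $p_1V_2$. The other summands are treated in the same way. ∎

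*Proof of Theorem 1.3.* By Proposition 5.2 we need a small connected round space $V$ such that $V\cdot V$ contains all polynomials of degree at most $2d$.

Let $n$ be even, and split the variables into two halves. Let $V_i$ consist of the polynomials of degree at most $2k$ in the $i$-th half, and put $B_i=\{1,p_i\}$. For $k=d$, the space from Lemma 5.3 has dimension $O(d^{n/2})$. It suffices because $V\cdot V\supset V_1\cdot V_2$.

If $n=2$, this space has dimension $8k$, and
$$V\cdot V\supset(V_1+p_1V_1)\cdot(V_2+p_2V_2).$$
By division with remainder, the right side contains all polynomials of degree at most $4k$ in each variable. So $k=\lceil d/2\rceil$ suffices, and the size is $8k-1\le4d+3$.

Let $n\ge3$ be odd. Take for $V_1$ the space just constructed in the first $n-1$ variables, with $B_1=\{1,p_1\}$. Let $V_2$ consist of the polynomials of degree at most $2d$ in $x_n$. With $s=\lceil\sqrt{2d}\,\rceil$ put
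$$B_2=\{x_n^i:0\le i<s\}\cup\{x_n^{sj}:0\le sj\le2d\}\cup\{p_2\}.$$
Lemma 5.3 gives a space of dimension $O(d^{n/2})+O(d)=O(d^{n/2})$. It suffices because $V\supset B_2V_1$, and every $x_n^j$ with $j\le2d$ is a product of two elements of $B_2$.

Finally, the nonnegative polynomials of degree $2d$ form a semialgebraic set of dimension $\binom{n+2d}n$. If size $N$ suffices for all of them, then
$$\binom{n+2}2\binom{N+1}2\ge\binom{n+2d}n .$$
Hence $N\ge c_nd^{n/2}$ for some $c_n>0$. ∎

## 6. Concluding Remarks

Theorems 1.1 and 1.2 decide for which $(n,d)$ every nonnegative form has an odd power with a positive quadratic representation, except when $4\mid d$ and $3\le n\le5$. We leave these cases open. Our results do not address the density conjecture of [BK24], which concerns the exponent one.

The general construction does not aim at small exponents. However, the cube suffices for smooth ternary quartics by [BK24], and for sextics irreducible over $\mathbb C$ by Theorem 1.1. This suggests the following.

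**Conjecture 6.1.** *The cube of every nonnegative ternary form has a positive quadratic representation.*
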